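\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=violet,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}{Claim}

\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DED}{\textsc{DED}($k$)}

\begin{document}
\title{An Optimal Approximation for DAG Edge Deletion with Large $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
DAG Edge Deletion asks for a cheapest set of edges whose removal from a weighted directed acyclic graph leaves no path with $k$ edges. Kenkre, Pandit, Purohit, and Saket proved that it is UGC-hard to approximate within a factor below $\lfloor k/2\rfloor$. The best known ratio is $0.549(k+1)$, due to Kalantarzadeh, Klein, and Reis, who asked whether $0.5(k+1)$ can be achieved.

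We give a randomized $\lfloor k/2\rfloor$-approximation for every $k$ above an absolute constant, matching the hardness bound exactly. Its main component rounds the natural LP within a factor $k/2+O(k^{3/4})$, and a semidefinite program removes the error term. The LP alone cannot suffice: we show that its integrality gap is strictly greater than $0.5(k+1)$ for all large $k$. The optimal ratio for small $k$ remains open.
\end{abstract}

\section{Introduction}

An instance of DAG Edge Deletion, or \DED, consists of a directed acyclic graph $G=(V,A)$, edge costs $c_e\ge0$, and an integer $k$, which may grow with $|V|$. A path with $k$ edges is called a \emph{$k$-path}, and we seek a minimum cost set of edges that meets every $k$-path. Equivalently, we give each vertex a label in $\{1,\dots,k\}$ and pay for the edges along which the label fails to increase. In scheduling terms, we must finish a set of unit jobs in $k$ rounds while breaking as few precedence constraints as possible.

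Kenkre, Pandit, Purohit, and Saket \cite{KPPS15} introduced the problem and obtained ratio $k$ from the natural LP \eqref{eq:LP}. Klein and Wexler \cite{KW16} lowered the ratio to $\frac23(k+1)$ and proved that the integrality gap is at least $\frac{k+1}2$. Kalantarzadeh, Klein, and Reis \cite{KKR25} reached $0.549(k+1)$ by giving the vertices independent random labels in $[0,1]$, and showed that their analysis cannot go below $0.542(k+1)$ with such labels. They achieved $\frac{k+1}2$ for bipartite graphs and for certain structured LP solutions. They asked whether this ratio is possible in general, and whether the integrality gap ever exceeds it. We answer both questions for large $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$, \DED{} has a randomized $\lfloor k/2\rfloor$-approximation algorithm. The running time is polynomial in the input size, even when $k$ is part of the input.
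\end{theorem}

For each fixed $k\ge k_0$ this ratio is best possible under the Unique Games Conjecture (UGC). Using the $k$-approximation for $k<k_0$ gives ratio $k/2+O(1)$ for every $k$. Our constant $k_0$ is extremely large, and we have not tried to optimize it. For small $k$ we do not improve on the earlier ratios.

The next two theorems concern the LP alone.

\begin{theorem}\label{thm:LP}
Any feasible solution $x$ of LP \eqref{eq:LP} can be rounded in randomized polynomial time to a solution of \DED{} with expected cost at most $\bigl(k/2+O(k^{3/4})\bigr)\,c(x)$. Hence the integrality gap is $(\frac12+o(1))k$.
\end{theorem}

\begin{theorem}\label{thm:gap}
There is a constant $c_0>0$ such that the integrality gap of LP \eqref{eq:LP} is at least $\frac{k+1}{2}+c_0$ for all sufficiently large $k$.
\end{theorem}

We avoid the $0.542$ barrier by using correlated labels that depend on the LP solution. Write $z\approx kx$, so that the aim is to delete $e$ with probability about $z_e/2$. Suppose we had a potential on the vertices that rises by $\mu(1-z_e)$ along each edge $e$. Cut its range into randomly shifted blocks of length $\mu$, and order each block at random. An edge with $z_e\le2$ then points backward with probability exactly $z_e/2$. We construct a potential with roughly this property. Its rate $\mu$ varies over the graph, but only a few times along any path that we keep.

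To remove the error term, we replace the random order inside a block by one that favors every remaining edge by $\Omega(1/\log k)$. Such an order comes from an SDP, and its gain outweighs our errors, which are polynomially small in $k$. The gain vanishes as $z_e$ approaches $0$ or $2$, so we mix in a second rounding designed for those edges.

\subsection{Hardness Results and Other Related Work}

Svensson \cite{Sve13} proved that the vertex deletion version of the problem is UGC-hard to approximate within $k-\epsilon$. Kenkre et al.\ \cite{KPPS15} deduced that \DED{} is UGC-hard to approximate within $\lfloor k/2\rfloor-\epsilon$, for all fixed $k\ge4$ and $\epsilon>0$. A recent preprint \cite{OAI26} announces a proof of the UGC, which would make this an NP-hardness result. None of our proofs depends on it.

For Maximum Acyclic Subgraph, Charikar, Makarychev, and Makarychev \cite{CMM07} showed how to recover an $\Omega(1/\log |V|)$ fraction of the optimal advantage over a random order. Our SDP is an edge-by-edge version of their idea, with $k$ in place of $|V|$. We round it in the manner of Goemans and Williamson \cite{GW95,GW04}. The rounding in Section~\ref{sec:extreme} is adapted from the label rule of \cite{KKR25}. Lemma~\ref{lem:trim} is a simple threshold rounding for graphs of bounded depth; see Daboul, Held, and Vygen \cite{DHV20} for related results on the time-cost tradeoff problem. Our lower bound uses multiscale acyclic graphs of the kind found in \cite{ABGLS07,CMM07,GMR08}.

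\subsection{Organization of the Paper}

Section~\ref{sec:LP} describes the block rounding and proves Theorem~\ref{thm:LP}. Section~\ref{sec:gap} proves Theorem~\ref{thm:gap} and can be read independently. Section~\ref{sec:opt} adds the SDP and proves Theorem~\ref{thm:main}.

\section{Improved Approximation Algorithm}\label{sec:LP}

For a vector $x$ indexed by edges, write $x(P)=\sum_{e\in P}x_e$ and $c(x)=\sum_e c_ex_e$. The LP of \cite{KPPS15} is
\begin{equation}\label{eq:LP}
\min\ c(x)\qquad\text{s.t.}\qquad x(P)\ge1\ \text{ for every $k$-path }P,\qquad x\ge0.
\end{equation}
Its constraints can be separated by dynamic programming. We assume $k\ge16$, since for smaller $k$ Theorem~\ref{thm:LP} follows from the factor $k$ rounding of \cite{KPPS15}.

\subsection{Algorithmic Framework}

We state the rounding in a form that can also use the SDP. For $\gamma\in[0,1]$, call a random coloring $Q:V\to\Z_4$ \emph{$\gamma$-biased} if $Q+1$ has the same distribution as $Q$, and every edge $e=(u,v)$ satisfies
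\[
\gamma_e:=\Pr[Q(v)-Q(u)=1]-\Pr[Q(v)-Q(u)=-1]\ge\gamma .
\]
The first condition implies that $Q(u)$ is uniform and independent of $Q(v)-Q(u)$. Independent uniform colors are $0$-biased. Set
\[
h=k^{3/4},\qquad \beta=\gamma^2/5000,\qquad w(t)=\max\{0,\min\{t,2-t\}\}.
\]

\begin{lemma}[Block rounding]\label{lem:block}
Let $z\ge0$ satisfy $z(P)\ge k+3h$ for every $k$-path $P$. Given a sample of a $\gamma$-biased coloring, we can produce in randomized polynomial time a feasible solution of \DED{} that deletes each edge $e$ with probability at most
\[
\Bigl(\frac12+44k^{-1/4}\Bigr)z_e-\beta\,w(z_e).
\]
\end{lemma}

Theorem~\ref{thm:LP} follows by taking $z=(k+3h)x$ and $\gamma=0$. The rest of this section proves Lemma~\ref{lem:block}. Edges with $z_e\ge2$ may be deleted outright, so we assume that $z_e<2$ for all $e$.

First we show that it is enough to destroy the paths that are somewhat longer than $k$.

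\begin{lemma}[Trimming]\label{lem:trim}
Let $x$ be feasible for \eqref{eq:LP}, let $r\ge1$ be an integer, and let $G'$ be a subgraph with no $(k+r)$-path. In polynomial time we can sample a set of edges that meets every $k$-path of $G'$ and contains each edge $e$ with probability at most $rx_e$.
\end{lemma}
\begin{proof}
Call $i$ a \emph{position} of $e$ if $e$ is the $i$th edge of some $k$-path of $G'$. Positions can be found by longest path computations. If $i<j$ are positions of $e$, then splicing the two paths at $e$ gives a $(k+j-i)$-path, because $G'$ is acyclic. So $j-i<r$, and $e$ has at most $r$ positions.

Let $d_i(v)$ be the least value of $x(P)$ over $i$-paths $P$ of $G'$ ending at $v$. Draw $\theta$ uniformly from $(0,1]$. Select $e=(u,v)$ if $d_{i-1}(u)<\theta\le d_{i-1}(u)+x_e$ for some position $i$ of $e$. This has probability at most $rx_e$.

On a $k$-path $v_0,\dots,v_k$ we have $d_0(v_0)=0$ and $d_k(v_k)\ge1$. So for some $i$, the edge $e=(v_{i-1},v_i)$ satisfies $d_{i-1}(v_{i-1})<\theta\le d_i(v_i)\le d_{i-1}(v_{i-1})+x_e$, and it is selected.
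\end{proof}

\subsection{The Potential}

Let $g_v(i)$ be the minimum of $z(P)-i$ over all $i$-paths $P$ ending at $v$, or $+\infty$ if there are none. Then $g_v(0)=0$ and $g_v(k)\ge3h$. For $\theta\in(0,3h]$ define
\[
T_v(\theta)=\min\{i: g_v(i)\ge\theta\}\in\{1,\dots,k\}.
\]
This is a nondecreasing step function of $\theta$, computable by dynamic programming.

For an edge $e=(u,v)$ we have $g_v(i+1)\le g_u(i)+z_e-1$. Hence $g_v(i+1)<\theta+z_e-1$ for all $i<T_u(\theta)$. Together with $g_v(0)=0$, this gives
\begin{equation}\label{eq:T}
T_v(\theta+z_e-1)\ge T_u(\theta)+1\qquad\text{whenever }\theta,\ \theta+z_e-1\in(0,3h].
\end{equation}

Draw $p$ uniformly from $[h,2h]$ and put $q=p+h$. The \emph{potential} of $v$ is
\[
\Lambda(v)=\frac1h\int_p^qT_v(\theta)\,d\theta\in[1,k].
\]
Its change along an edge is controlled by the values of $T$ at the two endpoints $p$ and $q$.

\begin{lemma}\label{lem:pot}
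For an edge $e=(u,v)$, let $\sigma_e=\max\{0,\,T_u(q)+1-T_v(p)\}/h$. Then $\sigma_e\le k^{1/4}$ and
\[
\Lambda(v)-\Lambda(u)\ge1+(1-z_e)\sigma_e .
\]
\end{lemma}
\begin{proof}
The bound on $\sigma_e$ is immediate. Put $t=|1-z_e|\le1$ and $B=T_u(q)+1-T_v(p)$.

Suppose $z_e\le1$. By \eqref{eq:T} and monotonicity,
\[
\int_p^qT_v\ \ge\ \int_p^{q-t}T_v+t\,T_v(q-t)\ \ge\ \int_{p+t}^q(T_u+1)+t\,(T_u(q)+1).
\]
Also $\int_p^{p+t}(T_u+1)\le t\,(T_u(p+t)+1)\le t\,T_v(p)$. Therefore $\Lambda(v)-\Lambda(u)\ge1+tB/h$, which is the claim when $B\ge0$. When $B<0$, use instead that $T_v(\theta)\ge T_v(\theta-t)\ge T_u(\theta)+1$ for all $\theta\in[p,q]$.

Suppose $z_e>1$. Then
\[
\int_p^qT_v\ \ge\ t\,T_v(p)+\int_{p+t}^qT_v\ \ge\ t\,T_v(p)+\int_p^{q-t}(T_u+1)\ \ge\ \int_p^q(T_u+1)-tB,
\]
and $B\le h\sigma_e$.
\end{proof}

Define the \emph{cell} of $v$ to be the pair
\[
\bigl(\lfloor T_v(p)/\sqrt k\rfloor,\ \lfloor T_v(q)/\sqrt k\rfloor\bigr).
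\]
The \emph{width} of cell $(i,j)$ is $\mu=1+\max\{0,j-i-1\}\,k^{-1/4}$. It lies in $[1,2k^{1/4}]$. If both ends of $e=(u,v)$ lie in this cell, then $T_u(q)-T_v(p)$ is within $\sqrt k$ of $(j-i)\sqrt k$, and so
\[
\mu-1\le\sigma_e\le\mu-1+3k^{-1/4}.
\]
We apply Lemma~\ref{lem:pot} with the lower bound on $\sigma_e$ when $z_e\le1$, and with the upper bound otherwise. In both cases,
\begin{equation}\label{eq:incell}
\frac{\Lambda(v)-\Lambda(u)}{\mu}\ge1-t_e,\qquad\text{where }t_e=\Bigl(1-\frac1\mu\Bigr)z_e+3k^{-1/4}z_e .
\end{equation}

\subsection{Rounding in Blocks}

Draw $U$, $U'$, and $R(v)$ for each $v\in V$ uniformly from $[0,1)$. These variables, $p$, and $Q$ are all independent. Call a cell \emph{wide} if $\gamma\mu\ge33$ and \emph{narrow} otherwise. Viewing colors as elements of $\{0,1,2,3\}$, set
\[
\xi(v)=\begin{cases}(Q(v)+R(v))/4&\text{if the cell of $v$ is wide},\\ R(v)&\text{if it is narrow}.\end{cases}
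\]

A vertex $v$ in a cell of width $\mu$ belongs to \emph{block} $b(v)=\lfloor\Lambda(v)/\mu+U\rfloor$ of that cell. Block $b$ owns the integers in $[\mu b+U',\,\mu(b+1)+U')$. Call them $j_0<\dots<j_{n-1}$, and note that $n\ge1$ because $\mu\ge1$. A vertex $v$ of the block receives the label $\ell(v)=j_{\lfloor n\xi(v)\rfloor}$. Thus
\begin{equation}\label{eq:close}
|\ell(v)-\Lambda(v)|\le3\mu\le6k^{1/4}.
\end{equation}

The algorithm has three steps.
\begin{enumerate}
\item Delete each edge along which either coordinate of the cell decreases.
\item Delete each edge $(u,v)$ whose ends lie in the same cell and satisfy $\ell(v)\le\ell(u)$.
\item Apply Lemma~\ref{lem:trim} to the remaining graph, with $x=z/k$ and $r=\lceil38k^{3/4}\rceil$.
\end{enumerate}

The following claim justifies Step 3, and so shows that the output is feasible.

\begin{claim}\label{cl:depth}
After Step 2, every path has fewer than $k+38k^{3/4}$ edges.
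\end{claim}
\begin{proof}
Consider a surviving path with $m$ edges. Both cell coordinates are nondecreasing along it and lie in $[0,\sqrt k]$, so at most $2\sqrt k$ edges change the cell. Along such an edge, the label changes by at least $1-13k^{1/4}$, by Lemma~\ref{lem:pot} and \eqref{eq:close}. Along every other edge it rises by at least $1$. The total rise is less than $k+12k^{1/4}$ by \eqref{eq:close}. So $m-26k^{3/4}<k+12k^{1/4}$.
\end{proof}

\begin{claim}\label{cl:step1}
Step 1 deletes $e=(u,v)$ with probability at most $2k^{-1/4}z_e$.
\end{claim}
\begin{proof}
If $z_e\le1$, then \eqref{eq:T} gives $T_v(\theta)>T_u(\theta)$ for $\theta\in\{p,q\}$, so $e$ is kept. Otherwise let $t=z_e-1$. Since $T_v(\theta)>T_u(\theta-t)$, the coordinate given by $\theta\in\{p,q\}$ can decrease only if $\lfloor T_u(\cdot)/\sqrt k\rfloor$ jumps in $[\theta-t,\theta]$. This function has at most $\sqrt k$ jumps. Each of $p$ and $q$ is uniform on an interval of length $h$, so the probability is at most $2t\sqrt k/h$.
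\end{proof}

\begin{claim}\label{cl:step2}
Step 2 deletes $e=(u,v)$ with probability at most $(\frac12+3k^{-1/4})z_e-\beta w(z_e)$.
\end{claim}
\begin{proof}
The stated bound is nonnegative, so it suffices to condition on a value of $p$ for which $u$ and $v$ share a cell. Let $\mu$ be its width. The edge is kept if $b(v)>b(u)$.

Suppose that, for every $U$ with $b(v)=b(u)$, the edge is deleted with conditional probability at most $\kappa\in[0,1]$. For $t\ge0$ define
\[
\Phi(t)=\tfrac12\min\{t,2\}+\bigl(\kappa-\tfrac12\bigr)w(t).
\]
This function is nondecreasing and $1$-Lipschitz. We claim that the deletion probability is at most $\Phi(t_e)$. By \eqref{eq:incell}, $b(v)\ge b':=\lfloor\Lambda(u)/\mu+1-t_e+U\rfloor$.
\begin{itemize}
\item If $t_e\le1$, then $b'=b(u)$ with probability $t_e$, and otherwise $b'>b(u)$. This gives the bound $\kappa t_e=\Phi(t_e)$.
\item If $1\le t_e\le2$, then $b'=b(u)$ with probability $2-t_e$. This gives the bound $\kappa(2-t_e)+t_e-1=\Phi(t_e)$.
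\item If $t_e>2$, then $\Phi(t_e)=1$.
\end{itemize}
As $\Phi$ is $1$-Lipschitz, it now suffices to choose $\kappa$ and prove that
\begin{equation}\label{eq:goal}
\Phi\bigl((1-1/\mu)z_e\bigr)\le z_e/2-\beta w(z_e).
\end{equation}

\emph{Wide cells.} Here the block owns $n\ge\lfloor\mu\rfloor\ge32/\gamma$ integers. Since $Q(u)$ is uniform and independent of the difference of colors modulo $4$,
\[
\Pr[Q(v)>Q(u)]-\Pr[Q(v)<Q(u)]=\gamma_e/2 .
\]
Hence $\Pr[\xi(v)<\xi(u)]\le\frac12-\frac\gamma4$. Given everything except $R(v)$, the density of $\xi(v)$ is at most $4$. So $\Pr[0\le\xi(v)-\xi(u)<1/n]\le4/n\le\gamma/8$, and we may take $\kappa=\frac12-\frac\gamma8$. The left side of \eqref{eq:goal} is then at most $\Phi(z_e)=z_e/2-\frac\gamma8w(z_e)$.

\emph{Narrow cells.} The two labels are independent and uniform among $n$ integers, so we take $\kappa=\frac12(1+\E[1/n])$, with the expectation over $U'$. Let $m=\lfloor\mu\rfloor$. Since $n\in\{m,m+1\}$ has mean $\mu$,
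\[
\E[1/n]=\frac{2m+1-\mu}{m(m+1)}\le\frac1{\mu-1/2}.
\]
The inequality holds because $(2m+1-\mu)(\mu-\frac12)\le(m+\frac14)^2\le m(m+1)$. As $\kappa\ge\frac12$, we have $\Phi(t)\le\kappa t$. Finally,
\[
\kappa\Bigl(1-\frac1\mu\Bigr)\le\frac{(2\mu+1)(\mu-1)}{2\mu(2\mu-1)}=\frac12-\frac1{2\mu(2\mu-1)}\le\frac12-\frac1{4\mu^2}\le\frac12-\beta,
\]
where the last step uses $\gamma\mu<33$. This proves \eqref{eq:goal}, since $w(z_e)\le z_e$.
\end{proof}

Step 3 deletes $e$ with probability at most $rz_e/k\le39k^{-1/4}z_e$. Adding the bounds of Claims~\ref{cl:step1} and~\ref{cl:step2} proves Lemma~\ref{lem:block}.

\section{Lower Bound}\label{sec:gap}

Here we prove Theorem~\ref{thm:gap}. We first reduce to a question about label distributions on a fixed digraph. We then choose the digraph so that a rounding with ratio $\frac{k+1}2$ would have to use two incompatible grids of labels.

\subsection{From Digraphs to DAGs}

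Let $H$ be a finite digraph, possibly with loops, whose vertices we call \emph{types}. A \emph{family} $D$ assigns to each type $s$ a distribution $D_s$ on $\{1,\dots,k\}$. For an arc $f=(s,t)$, let $\varphi_f(D)=\Pr[L'\le L]$, where $L\sim D_s$ and $L'\sim D_t$ are independent.

\begin{lemma}\label{lem:types}
Let $x\ge0$ be a vector on the arcs of $H$ that gives total value at least $1$ to every walk with $k$ arcs. If the integrality gap of \eqref{eq:LP} is at most $\alpha$, then there is a random family $D$ with $\E[\varphi_f(D)]\le\alpha x_f$ for every arc $f$.
\end{lemma}
\begin{proof}
Fix arc costs $c\ge0$ and a large integer $n$. Sample $j\in\{1,\dots,n\}$, a string $\omega\in\{0,1\}^{j-1}$, and strings $i,i'\in\{0,1\}^n$ extending $\omega0$ and $\omega1$ respectively, all uniformly. Form a graph on $V(H)\times\{0,1\}^n$ as follows. For each arc $f=(s,t)$ and each possible pair $(i,i')$, add an edge from $(s,i)$ to $(t,i')$, of cost $c_f$ times the probability of that pair. The graph is acyclic, since $i$ precedes $i'$ lexicographically. Copying $x$ gives an LP solution of cost $c(x)$.

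Take any labeling by $\{1,\dots,k\}$. Let $D_s^\omega$ be the distribution of the label of $(s,i)$ for a uniform extension $i$ of $\omega$. As the bits of a uniform string are revealed, these distributions form a martingale of Euclidean norm at most $1$. Its increments are orthogonal, and $D_s^{\omega0}-D_s^\omega=-(D_s^{\omega1}-D_s^\omega)$. So for $b\in\{0,1\}$, averaging over $j$ and $\omega$,
\[
\E\|D_s^{\omega b}-D_s^\omega\|_2^2\le1/n,\qquad\text{and hence}\qquad \E\|D_s^{\omega b}-D_s^\omega\|_1\le\sqrt{k/n}.
\]
The labeling therefore costs at least $\E\sum_fc_f\varphi_f(D^\omega)-2\sqrt{k/n}\sum_fc_f$.

Letting $n\to\infty$, we get $\min_D\sum_fc_f\varphi_f(D)\le\alpha\,c(x)$ for every $c\ge0$. The set of vectors $\varphi(D)$ is compact. By the separating hyperplane theorem, its convex hull contains a vector that is coordinatewise at most $\alpha x$.
\end{proof}

\subsection{The Construction}

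Fix a large integer $N$. In this section, $O(\cdot)$ hides absolute constants, and $o(1)$ refers to $k\to\infty$ with $N$ fixed.

For $s=(s_1,s_2)\in(\frac12\Z)^2$, write $|s|=s_1+s_2$. Write $s\preceq t$ if $s_1\le t_1$ and $s_2\ge t_2$, and put $\delta=(\frac12,-\frac12)$. The types are the points $s$ with $s_1,s_2\ge0$ on the three diagonals $|s|\in\{N,N+\frac12,N+1\}$. With $K=k-N-1$, the arcs between types are:
\begin{itemize}
\item a \emph{forward} arc $s\to t$ whenever $s+2\delta\preceq t$, with $kx=0$;
\item a \emph{backward} arc $s+\delta\to s$, with $kx=\frac32\bigl(1+\frac{N+1}{K}\bigr)$;
\item a \emph{loop} at each $s$, with $kx=1+\frac{|s|}{K}$.
\end{itemize}

\begin{claim}
Every walk with $k$ arcs has total $x$-value at least $1$.
\end{claim}
\begin{proof}
Call $0$, $\frac32$, and $1$ the base values of the three kinds of arc. On any arc $s\to t$, the base value minus $1$ is at least $s_1-t_1$ and at least $t_2-s_2$. Let $s^*$ minimize $|s|$ on the walk. Using the first bound before a visit to $s^*$ and the second after it, we see that the base values sum to at least $k-|s^*|$.

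Let $n_f$, $n_b$, and $n_\ell$ count the forward arcs, backward arcs, and loops. Tracking the first coordinate gives $n_f\le N+1+n_b/2$, so $n_\ell+\frac32n_b\ge K$. The values $kx$ therefore exceed the base values by at least $(n_\ell+\frac32n_b)|s^*|/K\ge|s^*|$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose the theorem is false. Then the gap is at most $\frac{k+1}2+o(1)$ along some sequence $k\to\infty$. Take the random family given by Lemma~\ref{lem:types}. Spread each label $j$ uniformly over $(\frac{j-1}k,\frac jk)$, which turns $D_s$ into a density $f_s$ on $[0,1]$. Given the family, let $X_s\sim f_s$ be independent. Below, $\Pr$ refers to the $X_s$ and $\E$ to the family.

Put $M_s=|s|+1$. For a loop we have $\varphi=\frac12(1+\|D_s\|_2^2)$, and $\int f_s^2=k\|D_s\|_2^2$. So the three kinds of arc give, respectively:
\begin{enumerate}
\item[(i)] almost surely, the support of $f_s$ lies to the left of the support of $f_t$ whenever $s+2\delta\preceq t$;
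\item[(ii)] $\E\,\Pr[X_{s+\delta}<X_s]\ge\frac14-o(1)$;
\item[(iii)] $\E\int f_s^2\le M_s+o(1)$.
\end{enumerate}

For $t\in(\frac12\Z)^2$, let $W(t)$ be the rightmost point in the supports of the $f_s$ with $s+2\delta\preceq t$, or $0$ if there is no such type $s$. Then $W$ is monotone with respect to $\preceq$. By (i), $f_s$ is supported in $I_s=[W(s),W(s+2\delta)]$. Define
\[
u_s=M_s\mathbf 1_{I_s},\qquad e_s=\int|f_s-u_s|,\qquad d_s=M_s\bigl(W(s+\delta)-W(s)\bigr)\ge0 .
\]
Note that $d_s+d_{s+\delta}=M_s|I_s|$ is within $e_s$ of $1$.

\emph{The densities are nearly uniform.} The types split into six chains of the form $s,s+2\delta,s+4\delta,\dots$, two on each diagonal. Consider a chain with $n$ types and $M_s=M$. Its intervals $I_s$ have disjoint interiors, so (iii) gives
\[
\E\sum_s\int(f_s-u_s)^2\le nM-2nM+M^2+o(1)=M(M-n)+o(1).
\]
By Cauchy--Schwarz, $\E\sum_se_s\le\sqrt{M(M-n)}+o(1)$. Every chain has $M-1\le n\le M$, and the two chains of integer points have $n=M$. Thus, for large $k$,
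\begin{equation}\label{eq:errors}
\E\sum_{s}e_s=O(\sqrt N),\qquad \E\sum_{s\in\Z^2}e_s=o(1).
\end{equation}

\emph{The function $W$ moves in nearly whole steps.} Suppose that $t-\delta$, $t$, and $t+\delta$ are types. Put
\[
m_t=\min\{d_t,d_{t+\delta},1\},\qquad \bar e_t=e_{t-\delta}+e_t+e_{t+\delta},\qquad \Delta_t=\Pr[X_t<X_{t-\delta}]+\Pr[X_{t+\delta}<X_t].
\]
If each $f_s$ is replaced by $u_s$, the two integrals defining $\Delta_t$ become $d_t^2/2$ and $d_{t+\delta}^2/2$. So when $\bar e_t\le\frac12$,
\[
\Delta_t=\tfrac12\bigl(d_t^2+d_{t+\delta}^2\bigr)+O(\bar e_t)=\tfrac12-d_td_{t+\delta}+O(\bar e_t)\le\tfrac12-\tfrac14m_t+O(\bar e_t).
\]
The final bound holds trivially when $\bar e_t>\frac12$. By (ii), $\E\Delta_t\ge\frac12-o(1)$. Summing over $t$ and using \eqref{eq:errors}, we get $\E\sum_tm_t=O(\sqrt N)$.

\emph{The grids conflict.} Average over the family and over a uniform integer $a\in[N/3,2N/3]$. We find an outcome and a value of $a$ for which
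\[
Z:=\sum_{t:\,|t_1-a|\le1}m_t+\sum_{s\in\Z^2}e_s=O(N^{-1/2}).
\]
In particular $Z<1$.

Consider one of the two outer diagonals, with $M\in\{N+1,N+2\}$. Its integer chain starts with $W=0$, and $|I_s|$ is within $e_s/M$ of $1/M$. Hence every integer type $s$ on it has $|W(s)-s_1/M|\le Z/M$. If $s_1=a$, then $m_s\le Z$, so $W(s+\delta)$ is within $Z/M$ of $W(s)$ or of $W(s+2\delta)$. Therefore, for each type $t$ on this diagonal with $t_1\in[a,a+1]$, the value $W(t)$ is within $2Z/M$ of $a/M$ or of $(a+1)/M$.

Now let $t=(a,N+\frac12-a)$, on the middle diagonal. Since $m_t\le Z$, some $r\in\{t,t+\delta\}$ has $d_r\le Z$. The types $r'=r+(0,-\frac12)$ and $r''=r+(\frac12,0)$ lie on the two outer diagonals. Both are between $r$ and $r+\delta$ in the order $\preceq$, so $|W(r')-W(r'')|\le Z/N$. Consequently, for some $i,j\in\{a,a+1\}$,
\[
\frac{5Z}{N}\ \ge\ \Bigl|\frac i{N+1}-\frac j{N+2}\Bigr|\ =\ \frac1{N+2}\Bigl|i-j+\frac i{N+1}\Bigr|\ \ge\ \frac1{4(N+2)},
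\]
because $\frac i{N+1}\in[\frac14,\frac34]$. For large $N$ this contradicts $Z=O(N^{-1/2})$.
\end{proof}

\section{Optimal Rounding for Large \texorpdfstring{$k$}{k}}\label{sec:opt}

We now prove Theorem~\ref{thm:main}. Throughout this section $k$ is sufficiently large, and
\[
\alpha=\lfloor k/2\rfloor,\qquad m=\lceil\log_2k\rceil,\qquad \gamma=\frac1{4m},\qquad \eta=k^{-1/8}.
\]
As before, $\beta=\gamma^2/5000$. Note that $\eta=o(\beta)$.

\subsection{A Semidefinite Relaxation}

For complex vectors write $\langle a,b\rangle=\sum_j\overline{a_j}\,b_j$. We add to \eqref{eq:LP} a complex unit vector $a_v$ for each vertex, together with the constraints
\begin{equation}\label{eq:SDP}
\Im\langle a_u,a_v\rangle\ge\frac{1-2x_e}{m}\qquad\text{for every edge }e=(u,v).
\end{equation}
This is a semidefinite program in $x$ and the Hermitian Gram matrix of the vectors.

\begin{lemma}
The indicator vector of any feasible solution of \DED{} extends to a feasible solution of this program.
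\end{lemma}
\begin{proof}
Let $L(v)\in\{0,\dots,k-1\}$ be the length of the longest surviving path ending at $v$. Write it in binary as $\lambda_1\cdots\lambda_m$, most significant bit first. Take orthonormal vectors $\mathbf e_\omega$ indexed by binary strings $\omega$, and set
\[
a_v=\frac1{\sqrt m}\sum_{j=1}^m\mathrm i^{\lambda_j}\,\mathbf e_{\lambda_1\cdots\lambda_{j-1}},\qquad \mathrm i=\sqrt{-1}.
\]
Only the first bit at which $L(u)$ and $L(v)$ differ contributes to the imaginary part of $\langle a_u,a_v\rangle$. Thus $\Im\langle a_u,a_v\rangle=\operatorname{sign}(L(v)-L(u))/m$. This equals $1/m$ on surviving edges, and is at least $-1/m$ on deleted edges.
\end{proof}

Fix a feasible solution $(x,a)$. We will delete each edge with probability at most $\alpha x_e$. Edges with $x_e\ge1/\alpha$ can be deleted at once, so from now on $G$ denotes the graph of the other edges. With $y=2\alpha x$, we have
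\[
0\le y_e<2\ \text{ for every edge }e,\qquad y(P)\ge2\alpha\ge k-1\ \text{ for every $k$-path }P.
\]
Our target is to delete $e$ with probability at most $y_e/2$.

For any coloring with $Q+1\sim Q$ and any edge $e=(u,v)$, listing the four possible color differences gives
\begin{equation}\label{eq:halves}
\begin{aligned}
\Pr\bigl[Q(u)\in\{0,1\},\ Q(v)\in\{1,2\}\bigr]&=(1+\gamma_e)/4,\\
\Pr\bigl[Q(u)\in\{1,2\},\ Q(v)\in\{0,1\}\bigr]&=(1-\gamma_e)/4.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:color}
We can sample a $\gamma$-biased coloring of $G$ in polynomial time.
\end{lemma}
\begin{proof}
Let $g$ be a vector whose coordinates have independent standard normal real and imaginary parts. Let $Q(v)$ be the quadrant containing $\zeta_v=\langle g,a_v\rangle$, where the quadrants are numbered $0,1,2,3$ counterclockwise from the positive one. Replacing $g$ by $-\mathrm ig$ shows that $Q+1\sim Q$.

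The first event in \eqref{eq:halves} says that $\Im\zeta_u$ and $-\Re\zeta_v$ are both positive. These are jointly Gaussian standard normal variables with correlation $\Im\langle a_u,a_v\rangle$. So the event has probability $\frac14+\frac1{2\pi}\arcsin\Im\langle a_u,a_v\rangle$. Since $x_e<1/\alpha\le\frac14$, constraint \eqref{eq:SDP} gives
\[
\gamma_e=\frac2\pi\arcsin\Im\langle a_u,a_v\rangle\ge\frac1{\pi m}\ge\gamma.\qedhere
\]
\end{proof}

\subsection{Edges with Values Near 0 or 2}\label{sec:extreme}

Call an edge \emph{low} if $y_e\le1$ and \emph{high} otherwise, and let $\tau_e=w(y_e)$. Our target is to delete a low edge with probability at most $\tau_e/2$, and to keep a high edge with probability at least $\tau_e/2$. The gain in Lemma~\ref{lem:block} is too small to cover its error when $\tau_e$ is tiny. The following rounding handles that case.

\begin{lemma}\label{lem:extreme}
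In polynomial time we can sample a feasible solution such that
\begin{align*}
\Pr[e\text{ is deleted}]&\le(1-\gamma)\,\frac{\min\{\tau_e,\eta\}}{16\eta}+9\tau_e&&\text{for every low edge }e,\\
\Pr[e\text{ is kept}]&\ge\Bigl(1+\frac\gamma2\Bigr)\frac{\min\{\tau_e,\eta\}}{16\eta}&&\text{for every high edge }e.
\end{align*}
\end{lemma}
\begin{proof}
Sample $Q$ by Lemma~\ref{lem:color}. Independently, draw a fair bit for each vertex and one uniform number $\rho\in(0,1)$. Call $v$ a \emph{sender} if its bit is $0$ and $Q(v)\in\{0,1\}$. Call it a \emph{receiver} if its bit is $1$ and $Q(v)\in\{1,2\}$. Then proceed as follows.
\begin{enumerate}
\item Keep a high edge if it goes from a sender to a receiver and $\tau_e>\rho(\eta+1/\alpha)$. Delete all other high edges.
\item Delete a low edge if $\tau_e\ge\rho/8$. Also delete it if it goes from a receiver to a sender and $\tau_e\ge\rho\eta$.
\item Apply Lemma~\ref{lem:trim} to the remaining graph, with the solution $x$ and $r=1$.
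\end{enumerate}

We must show that no $(k+1)$-path survives the first two steps. No vertex is both a sender and a receiver, so two surviving high edges are never consecutive. Let $P$ be a surviving $k$-path with $n$ high edges, and suppose that $n\le\alpha$.

Call a low edge of $P$ \emph{enclosed} if both neighboring edges on $P$ are high. An enclosed edge goes from a receiver to a sender, so it has $y_e<\rho\eta$. There are at most $n$ of them. Every other low edge has $y_e<\rho/8$, and there are at most $2(k-2n+1)$ of those. This is clear if $n=0$. Otherwise, mark the edge following each of the first $n-1$ high edges. Then $k-2n+1$ low edges are unmarked, and each marked edge that is not enclosed is followed by an unmarked low edge.

Since $k\le2\alpha+1$, we have $2(k-2n+1)\le4(\alpha-n+1)$. Therefore
\[
y(P)\le n\bigl(2-\rho(\eta+1/\alpha)\bigr)+n\rho\eta+\frac\rho2(\alpha-n+1)=2n-\frac{\rho n}\alpha+\frac\rho2(\alpha-n+1).
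\]
If $n=\alpha$, the right side is $2\alpha-\rho/2$. If $n<\alpha$, it is at most $2n+(\alpha-n)$. Both contradict $y(P)\ge2\alpha$.

So every surviving $k$-path has more than $\lfloor k/2\rfloor$ high edges, no two of them consecutive. Such a path must begin with a high edge. A surviving $(k+1)$-path would then begin with two high edges, which is impossible. Hence Step 3 applies, and the output is feasible.

It remains to bound the probabilities. By \eqref{eq:halves}, an edge goes from a sender to a receiver with probability at least $(1+\gamma)/16$. It goes from a receiver to a sender with probability at most $(1-\gamma)/16$. A low edge is therefore deleted with probability at most
\[
8\tau_e+\frac{1-\gamma}{16}\cdot\frac{\min\{\tau_e,\eta\}}\eta+x_e,
\]
and $x_e\le\tau_e$. Given that a high edge survives Step 1, it is deleted in Step 3 with probability at most $x_e<1/\alpha$. So it is kept with probability at least
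\[
\frac{1+\gamma}{16}\cdot\frac{\min\{\tau_e,\eta\}}{\eta+1/\alpha}\cdot\Bigl(1-\frac1\alpha\Bigr).
\]
This gives the stated bound, because $1/(\alpha\eta)=o(\gamma)$.
\end{proof}

\subsection{Combining the Two Roundings}

Let $\epsilon=(3h+2)/k$, so that $\epsilon=O(\eta^2)$. Stretch the values $y_e$ away from $1$ by setting
\[
z_e=\max\Bigl\{0,\ 1+\frac{y_e-1}{1-\eta}+\epsilon\Bigr\}.
\]
Every $k$-path satisfies $z(P)\ge k-\frac1{1-\eta}+\epsilon k\ge k+3h$, so Lemma~\ref{lem:block} applies to $z$.

Our algorithm runs the rounding of Lemma~\ref{lem:extreme} with probability $8\eta$. Otherwise it runs the block rounding on $z$, with the coloring of Lemma~\ref{lem:color}. The output is feasible in both cases.

\begin{lemma}\label{lem:mix}
The algorithm deletes each edge $e$ with probability at most $y_e/2=\alpha x_e$.
\end{lemma}
\begin{proof}
Write $\tau=\tau_e$. Then
\[
z_e=\max\Bigl\{0,\ \frac{\tau-\eta}{1-\eta}+\epsilon\Bigr\}\ \text{ if $e$ is low},\qquad z_e=2-\frac{\tau-\eta}{1-\eta}+\epsilon\ \text{ if $e$ is high}.
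\]

\emph{Case 1: $\tau\le\eta/2$.} If $e$ is low, then $z_e=0$ and the block rounding never deletes it. By Lemma~\ref{lem:extreme}, it is deleted with probability at most $(1-\gamma)\tau/2+72\eta\tau\le\tau/2$. If $e$ is high, then Lemma~\ref{lem:extreme} alone keeps it with probability at least $(1+\gamma/2)\tau/2\ge\tau/2$.

\emph{Case 2: $\tau>\eta/2$.} Now $\eta^2=O(\eta\tau)$. Put $\tau'=\max\{0,\tau-\eta\}$, so that $\tau'+\min\{\tau,\eta\}=\tau$. Up to an additive $O(\eta\tau)$, the value $\min\{z_e,2\}$ equals $\tau'$ if $e$ is low, and $2-\tau'$ if $e$ is high. In both cases $w(z_e)=\tau'+O(\eta\tau)$. By Lemma~\ref{lem:block}, the block rounding deletes $e$ with probability at most
\[
\tfrac12\min\{z_e,2\}-\beta w(z_e)+88\eta^2 .
\]
(For $z_e\ge2$ this bound is trivial.) So a low edge is deleted by our algorithm with probability at most
\[
\Bigl(\frac12-\frac\gamma2\Bigr)\min\{\tau,\eta\}+\Bigl(\frac12-\beta\Bigr)\tau'+O(\eta\tau)\ \le\ \Bigl(\frac12-\beta+O(\eta)\Bigr)\tau .
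\]
A high edge is kept with probability at least
\[
\Bigl(\frac12+\frac\gamma4\Bigr)\min\{\tau,\eta\}+(1-8\eta)\Bigl(\frac12+\beta\Bigr)\tau'-O(\eta\tau)\ \ge\ \Bigl(\frac12+\beta-O(\eta)\Bigr)\tau .
\]
The implied constants are absolute and $\eta=o(\beta)$. So both targets are met for all $k$ above an absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:mix} rounds any feasible solution of the SDP at expected cost at most $\alpha\,c(x)$. It only remains to account for the error in solving the SDP.

Scale the costs to be integers. If $\OPT=0$, delete the edges of cost zero. Otherwise, for each edge $f$, delete $f$, solve the SDP for $G-f$ to additive error $\frac12$, and round. Return the cheapest result. The ellipsoid method solves each SDP in polynomial time: the constraints can be separated, we may impose $x\le2$, and the point with $x\equiv\frac32$ and orthonormal vectors is strictly feasible.

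When $f$ is an edge of positive cost in an optimal solution, the expected cost is at most
\[
c_f+\alpha\bigl(\OPT-c_f+\tfrac12\bigr)\le\alpha\,\OPT-\bigl(\tfrac\alpha2-1\bigr).
\]
The remaining slack absorbs the error from sampling real random variables with polynomially many bits.
\end{proof}

\section{Conclusion}

Under the UGC, the approximability of \DED{} is exactly $\lfloor k/2\rfloor$ for every sufficiently large fixed $k$. Our proof needs $k^{1/8}$ to exceed a large multiple of $\log^2k$, so it leaves open whether the ratio $\lfloor k/2\rfloor$, or even $\frac{k+1}2$, is achievable for every $k\ge4$. It would also be interesting to determine how far the integrality gap of LP \eqref{eq:LP} lies above $\frac{k+1}2$. For large $k$ we have placed the difference between a positive constant and $O(k^{3/4})$.

\end{document}
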